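\documentclass[a4paper, 12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\newcommand{\ip}[1]{\mathopen{\langle}#1\mathclose{\rangle}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Cs}{C$^\ast$}
\newcommand{\Ws}{W$^\ast$}
\newcommand{\sd}{^{\ast\ast}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\IB}{\mathbb B}
\newcommand{\IM}{\mathbb M}
\newcommand{\IR}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\btimes}{\mathbin{\bar{\otimes}}}
\DeclareMathOperator{\supp}{supp}

\title[Amenability conditions for \Cs-dynamical systems]
{A short proof of the equivalence of amenability conditions for \Cs-dynamical systems}
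\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the theorem of Ozawa and Suzuki that amenability, the quasi-central approximation property, and the Exel--Ng approximation property coincide for all actions of locally compact groups on \Cs-algebras. The Reiter type theorem of Bearden and Crann, which the original proof assumes, is proved along the way.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Zimmer \cite{Zim} defined what it means for a locally compact group to act amenably on a measure space. Anantharaman-Delaroche carried the definition over to von Neumann algebras \cite{AD79}, where it asks for an equivariant conditional expectation, and then to actions of discrete groups on \Cs-algebras \cite{AD87}. In applications one usually needs an approximation property inside the \Cs-algebra itself. The two standard ones are the approximation property of Exel and Ng \cite{EN} and the quasi-central approximation property (QAP) of Buss, Echterhoff, and Willett \cite{BEW}.

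Ozawa and Suzuki (\cite{OS}, Theorems 2.13 and 3.2) proved that both properties are equivalent to amenability, and also to the existence of an equivariant conditional expectation for the center of the second dual. Their argument starts from the theorem of Bearden and Crann \cite{BC} that amenable \Ws-dynamical systems satisfy a Reiter condition. To our knowledge, these two articles together are still the simplest route to the general statement. For related characterizations and later developments, see \cite{BEW2}, \cite{BF}, \cite{Fu}, \cite{GKN}.

In this article we prove the whole equivalence (Theorem \ref{Thm:main}) directly from the definitions. No assumption of countability, exactness, or unitality is made, and only textbook results are quoted. The simplification comes from four points.
\begin{itemize}
\item To compare a conditional expectation with normal ones, Bearden and Crann use a lifting of $L^\infty(G)$, pointwise representatives of elements of a von Neumann tensor product, and a bipolar argument for a module tensor product. We need only one inequality, which slice maps give at once (Lemma \ref{Lem:sup}).
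\item Their covering argument for uniformity on compact sets (\cite{BC}, Lemma 3.5) is replaced by the remark that a certain closed subspace of $L^1(G)$ contains all functions of integral zero.
\item On the \Cs-side, a convolution with one fixed function makes all coefficients equicontinuous. This turns ultraweak convergence into weak convergence and also reduces compact sets to finite sets. It replaces Lemma 3.1 of \cite{OS}, their intermediate condition $(\bigstar)$, and their selection of a good translate for each state.
\item The QAP follows from the Exel--Ng property by computing two limits, with an arbitrary approximate unit. Kasparov's lemma on almost invariant approximate units is not needed.
\end{itemize}

The general outline is inherited from earlier work. Convexity and square roots are used as in the classical theory of amenable groups \cite{Day}, \cite{Pier}, where convolution is also the standard way to obtain uniformity. The upward directed family in Lemma \ref{Lem:sup} goes back to Lemme 3.1 of \cite{AD87}; see also Lemma 3.1 of \cite{BC} and, under separability assumptions, Section 4 of \cite{AD06}. From \cite{OS} we take the use of Kaplansky's theorem, the realization of convex combinations by right translations, the multiplication by an approximate unit in Lemma \ref{Lem:AP}, and the cluster point construction of Lemma \ref{Lem:cluster}. For groupoids, Kranz \cite{Kra} has recently used a related averaging of Reiter functions to pass from quasi-invariant measures to arbitrary ones.

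\section{Preliminaries}

\subsection{Locally compact groups}
Let $G$ be any locally compact group, with unit $e$, left Haar measure $dt$, and modular function $\Delta$. Let $P_c(G)$ be the set of non-negative functions in $C_c(G)$ of integral one. We identify $g\in G$ with its point mass. For $f\in L^1(G)$, both $g\ast f$ and $f\ast g$ depend norm continuously on $g$. Functions in $P_c(G)$ whose supports shrink to $e$ form an approximate unit of $L^1(G)$.

\subsection{Dynamical systems}
Actions on $G$-\Cs-algebras are point-norm continuous, and actions on $G$-\Ws-algebras are point-norm continuous on the predual. In both cases we write
\[h\ast x:=\int_G h(s)\alpha_s(x)\,ds,\qquad h\in L^1(G).\]
For a $G$-\Ws-algebra $(M,\alpha)$ the integral is ultraweak, and the map $x\mapsto h\ast x$ is normal. Let $M_c$ be the $G$-\Cs-algebra of elements of $M$ with norm continuous orbit map. It contains each $h\ast x$, because $\alpha_g(h\ast x)=(g\ast h)\ast x$.

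For any action $\alpha$ on a von Neumann algebra $M$, continuous or not, $\tilde\alpha$ denotes the tensor product of left translation and $\alpha$ on $L^\infty(G)\btimes M$. We identify $M$ with $1\otimes M$. The center of $M$ is denoted by $\cZ(M)$.

\subsection{The module $L^2(G,B)$}
Let $G$ act on a \Cs-algebra $B$. The space $C_c(G,B)$ of norm continuous compactly supported functions is a $B$-bimodule under pointwise multiplication. Put
\[\ip{\xi,\eta}:=\int_G\xi(t)^\ast\eta(t)\,dt,\qquad (g\ast\xi)(t):=\alpha_g(\xi(g^{-1}t)),\qquad [\xi,a]:=\xi a-a\xi.\]
Then $\ip{g\ast\xi,g\ast\eta}=\alpha_g(\ip{\xi,\eta})$. The completion in the norm $\|\xi\|:=\|\ip{\xi,\xi}\|^{1/2}$ is $L^2(G,B)$. A positive functional $\vp$ gives the seminorm $\|\xi\|_\vp:=\vp(\ip{\xi,\xi})^{1/2}$, and
\begin{equation}\label{eq:CS}
|\vp(\ip{\xi,a\eta})|\le\|a\|\,\|\xi\|_\vp\|\eta\|_\vp.
\end{equation}

When $B$ is a $G$-\Cs-algebra, the action on $L^2(G,B)$ is continuous. The operator $h\ast\xi:=\int_G h(s)\,s\ast\xi\,ds$ has norm at most $\|h\|_1$, and preserves $C_c(G,B)$ if $h\in C_c(G)$. For $k\in P_c(G)$, convexity of $\|\cdot\|_\vp^2$ gives
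\begin{equation}\label{eq:avg}
\|k\ast\xi\|_\vp\le\|\xi\|_{\vp_k},\qquad\text{where }\vp_k(x):=\vp(k\ast x).
\end{equation}

\subsection{The enveloping $G$-\Ws-algebra}
Let $(A,\alpha)$ be a $G$-\Cs-algebra. Ikunishi's algebra $A''_\alpha$ (\cite{Ik}, \cite{BEW2}) is the ultraweak closure of $A$ in $(A\rtimes G)\sd$. The canonical strongly continuous unitary representation of $G$ in $(A\rtimes G)\sd$ implements $\alpha$, so $A''_\alpha$ is a $G$-\Ws-algebra. The inclusion of $A$ extends to a normal equivariant surjection $A\sd\to A''_\alpha$. Hence $A''_\alpha\cong zA\sd$ for a $G$-invariant central projection $z\in A\sd$. We need one more known fact.

\begin{Lem}\label{Lem:normal}
For $\omega\in A^\ast$ and $k\in P_c(G)$, the functional $a\mapsto\omega(k\ast a)$ extends to a normal functional on $A''_\alpha$.
\end{Lem}
\begin{proof}
We may suppose that $\omega$ is a state, with GNS triple $(\pi,\cH,v)$. In the regular covariant representation on $L^2(G,\cH)$, an element $a$ acts by multiplication by $t\mapsto\pi(\alpha_t^{-1}(a))$. Our functional is the vector state of $t\mapsto\Delta(t)^{-1/2}k(t^{-1})^{1/2}v$, and the representation extends normally to $(A\rtimes G)\sd$.
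\end{proof}

\subsection{The amenability conditions}
\begin{Def}
A $G$-\Ws-algebra $M$ is \emph{amenable} if there is a $G$-equivariant conditional expectation $L^\infty(G)\btimes M\to M$. A $G$-\Cs-algebra $(A,\alpha)$ is \emph{amenable} if $A''_\alpha$ is amenable.
\end{Def}

\begin{Def}
Let $(A,\alpha)$ be a $G$-\Cs-algebra.
\begin{enumerate}[\upshape(1)]
\item It has the \emph{Exel--Ng approximation property} if some bounded net $(\xi_i)$ in $L^2(G,A)$ satisfies $\ip{\xi_i,a(g\ast\xi_i)}\to a$ in norm for each $a\in A$, uniformly for $g$ in compact sets.
\item It has the \emph{QAP} if some net $(\xi_i)$ in the unit ball of $L^2(G,A)$ satisfies $\|[\xi_i,a]\|\to0$ for each $a\in A$, and $\ip{\xi_i,g\ast\xi_i}\to1$ strictly, uniformly for $g$ in compact sets.
\end{enumerate}
\end{Def}

As $b$ runs through an approximate unit of $A$,
\begin{equation}\label{eq:unit}
\alpha_g(b)\to1\quad\text{strictly, uniformly for $g$ in compact sets.}
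\end{equation}
Indeed, the set $\{\alpha_g^{-1}(a):g\in K\}$ is norm compact for $a\in A$ and compact $K\subset G$.

\begin{Lem}\label{Lem:AP}
The Exel--Ng approximation property implies the QAP.
\end{Lem}
\begin{proof}
Let $(\xi_i)$ witness the former property. Since the net is bounded, the convergence is uniform for $(g,a)$ in compact subsets of $G\times A$. Fix $b\in A_+$ with $\|b\|<1$ and put $\zeta_i:=b\xi_i$. Then, uniformly for $g$ in compact sets,
\[\ip{\zeta_i,g\ast\zeta_i}=\ip{\xi_i,b\alpha_g(b)(g\ast\xi_i)}\to b\alpha_g(b).\]
In particular $\|\zeta_i\|\le1$ eventually. For $a\in A$, expanding the inner product gives
\[\ip{[\zeta_i,a],[\zeta_i,a]}\to a^\ast b^2a-a^\ast bab-ba^\ast ba+ba^\ast ab=(ba-ab)^\ast(ba-ab).\]
Now let $b$ run through an approximate unit of such elements. Then $ba-ab\to0$, and $b\alpha_g(b)\to1$ strictly and uniformly on compact sets by \eqref{eq:unit}. Choosing first $b$ and then $i$, we meet any prescribed requirement of the QAP.
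\end{proof}

\section{Reiter's condition for commutative \Ws-dynamics}

In this section $(Z,\alpha)$ is a commutative $G$-\Ws-algebra and $N:=L^\infty(G)\btimes Z$. Recall that $N_\ast=L^1(G,Z_\ast)$ (\cite{Tak}, Theorem IV.7.17). The cone $N_\ast^+$ is the closed convex cone generated by the functionals $f\otimes\vp$ with $f\in P_c(G)$ and $\vp\in Z_\ast^+$.

For $r\in C_c(G,Z)$, put $|r|_1:=\int_G|r(t)|\,dt\in Z_+$. An element $r=\sum_ju_j\otimes z_j$ of the algebraic tensor product $C_c(G)\odot Z$ defines a normal $Z$-linear map
\[E_r\colon N\to Z,\qquad E_r(x):=\sum_jz_j\,(u_j\otimes\id)(x).\]
For $\vp\in Z_\ast^+$ and $g\in G$ we have
\begin{equation}\label{eq:E}
\|\vp\circ E_r\|=\vp(|r|_1),\qquad E_{g\ast r}=\alpha_g\circ E_r\circ\tilde\alpha_g^{-1}.
\end{equation}
The first formula holds because $\vp\circ E_r$ is the function $t\mapsto\vp(r(t)\,\cdot\,)$ and $\|\vp(z\,\cdot\,)\|=\vp(|z|)$. The second is immediate on elementary tensors.

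Let $\cQ$ be the convex set of finite sums $\sum_jf_j\otimes z_j$ with $f_j\in P_c(G)$, $z_j\in Z_+$, and $\sum_jz_j=1$. For $q\in\cQ$, the map $E_q$ is a conditional expectation and $|q|_1=1$.

\begin{Lem}\label{Lem:sup}
Let $\Phi\colon N\to Z$ be any conditional expectation. For self-adjoint $y\in N$ and $\psi\in Z_\ast^+$,
\[\psi(\Phi(y))\le\sup_{q\in\cQ}\psi(E_q(y)).\]
\end{Lem}
\begin{proof}
Given $q,q'\in\cQ$, let $z$ be the support of $(E_q(y)-E_{q'}(y))_+$. Then $q'':=zq+(1-z)q'$ lies in $\cQ$, and $E_{q''}(y)=\max\{E_q(y),E_{q'}(y)\}$. So the bounded set $\{E_q(y):q\in\cQ\}$ is upward directed. Its supremum $m\in Z$ therefore satisfies $\psi(m)=\sup_q\psi(E_q(y))$. Taking $q=f\otimes1$, we get $(f\otimes\vp)(1\otimes m-y)\ge0$ for all $f\in P_c(G)$ and $\vp\in Z_\ast^+$. Thus $y\le1\otimes m$, and so $\Phi(y)\le m$.
\end{proof}

We can now prove the Reiter type theorem of Bearden and Crann (\cite{BC}, Theorem 3.6) for $Z$.

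\begin{Prop}\label{Prop:Reiter}
If $Z$ is amenable, then there is a net $(\eta_i)$ in $C_c(G,Z_c)$ such that $\ip{\eta_i,\eta_i}=1$ and, for every $\vp\in Z_\ast^+$,
\[\|g\ast\eta_i-\eta_i\|_\vp\to0\quad\text{uniformly for $g$ in compact sets.}\]
\end{Prop}
\begin{proof}
Let $\Phi\colon N\to Z$ be an equivariant conditional expectation. We first find a net $(q_i)$ in $\cQ$ with
\begin{equation}\label{eq:ptwise}
|s\ast q_i-q_i|_1\to0\quad\text{ultraweakly for each }s\in G.
\end{equation}
As $Z_\ast^+$ is a directed cone, it is enough to prove that $\inf_{q\in\cQ}\sum_{s\in S}\vp(|s\ast q-q|_1)=0$ for every finite $S\subset G$ and $\vp\in Z_\ast^+$.

Suppose this fails. By \eqref{eq:E}, the convex set $\{(\vp\circ E_{s\ast q-q})_{s\in S}:q\in\cQ\}$ of tuples of hermitian functionals is bounded away from $0$. The Hahn--Banach theorem gives self-adjoint $x_s\in N$ such that
\[L(E):=\sum_{s\in S}\vp\bigl(\alpha_s(E(\tilde\alpha_s^{-1}(x_s)))-E(x_s)\bigr)\]
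satisfies $L(E_q)\le-1$ for all $q\in\cQ$. Put $\psi:=\vp+\sum_{s\in S}\vp\circ\alpha_s$. By the Radon--Nikodym theorem, $\vp=\psi(d\,\cdot\,)$ and $\vp\circ\alpha_s=\psi(d_s\,\cdot\,)$ for some $d,d_s\in Z_+$. For every $Z$-linear map $E\colon N\to Z$ we then have
\[L(E)=\psi(E(y)),\qquad\text{where }y:=\sum_{s\in S}\bigl(d_s\tilde\alpha_s^{-1}(x_s)-dx_s\bigr).\]
Lemma \ref{Lem:sup} yields $L(\Phi)\le-1$, whereas $L(\Phi)=0$ by equivariance. This proves \eqref{eq:ptwise}.

Next we convolve. For real-valued $h\in C_c(G)$ and self-adjoint $r\in C_c(G)\odot Z$, put
\[(h\ast r)(t):=\int_Gh(s)\alpha_s(r(s^{-1}t))\,ds.\]
If $r=u\otimes z$, this equals $w_t\ast z$, where $w_t(s):=h(s)u(s^{-1}t)$. The map $t\mapsto w_t\in L^1(G)$ is continuous and compactly supported, so $h\ast r\in C_c(G,Z_c)$. Since $Z$ is commutative, we may take absolute values under the integral, and Fubini's theorem gives
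\begin{equation}\label{eq:L1}
|h\ast r|_1\le|h|\ast|r|_1,
\end{equation}
with equality when $h$ and $r$ are positive.

Fix $\vp\in Z_\ast^+$. By \eqref{eq:L1}, the seminorms $n_i(h):=\vp(|h\ast q_i|_1)$ are bounded by $\|\vp\|\|h\|_1$, so they extend to $L^1(G,\IR)$. It follows that
\[J:=\{h\in L^1(G,\IR):n_i(h)\to0\}\]
is a closed subspace, and that $n_i\to0$ uniformly on compact subsets of $J$. For $k\in P_c(G)$ and $s\in G$, \eqref{eq:L1} and \eqref{eq:ptwise} give
\[n_i(k\ast s-k)=\vp\bigl(|k\ast(s\ast q_i-q_i)|_1\bigr)\le\vp\bigl(k\ast|s\ast q_i-q_i|_1\bigr)\to0.\]
Hence, if $h\in L^1(G,\IR)$ has integral zero, then
\[k\ast h=\int_Gh(s)(k\ast s-k)\,ds\in J.\]
Letting $k$ run through an approximate unit, we get $h\in J$.

Finally, fix $f\in P_c(G)$, independently of $\vp$, and put $\eta_i(t):=(f\ast q_i)(t)^{1/2}$. Then $\eta_i\in C_c(G,Z_c)$ and $\ip{\eta_i,\eta_i}=|f\ast q_i|_1=1$. The inequality $(x^{1/2}-y^{1/2})^2\le|x-y|$ in $Z_+$ shows that
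\[\|g\ast\eta_i-\eta_i\|_\vp^2\le n_i(g\ast f-f).\]
For compact $K\subset G$, the set $\{g\ast f-f:g\in K\}$ is a compact subset of $J$. This finishes the proof.
\end{proof}

\section{Equivalence of the amenability conditions}

We first explain how almost invariant vectors produce equivariant maps. Let $M\subset\IB(\cH)$ be a von Neumann algebra with an action $\alpha$ of $G$, not assumed continuous. For $\xi\in C_c(G,M)$, define $V_\xi\colon\cH\to L^2(G,\cH)$ by $(V_\xi v)(t):=\xi(t)v$. Since $V_\xi^\ast V_\eta=\ip{\xi,\eta}$, the definition extends to $\xi\in L^2(G,M)$. The operator $V_\xi$ intertwines the actions of $M'$, so we obtain a normal completely positive map
\[\Theta_\xi\colon L^\infty(G)\btimes M\to M,\qquad\Theta_\xi(x):=V_\xi^\ast xV_\xi.\]

\begin{Lem}\label{Lem:cluster}
Let $(\xi_i)$ be a net in the unit ball of $L^2(G,M)$ such that $\ip{\xi_i,g\ast\xi_i}\to1$ ultraweakly for each $g\in G$. Then every point-ultraweak cluster point of $(\Theta_{\xi_i})$ is unital, completely positive, and $G$-equivariant.
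\end{Lem}
\begin{proof}
Only equivariance needs an argument. We have $\alpha_g\circ\Theta_\xi=\Theta_{g\ast\xi}\circ\tilde\alpha_g$, as both sides are normal and agree on elementary tensors. Moreover
\[(V_{g\ast\xi_i}-V_{\xi_i})^\ast(V_{g\ast\xi_i}-V_{\xi_i})\le2-2\operatorname{Re}\ip{\xi_i,g\ast\xi_i}\to0\]
ultraweakly. Thus $V_{g\ast\xi_i}-V_{\xi_i}\to0$ strongly, and $\Theta_{g\ast\xi_i}-\Theta_{\xi_i}\to0$ in the point-ultraweak topology.
\end{proof}

\begin{Thm}[Ozawa--Suzuki \cite{OS}]\label{Thm:main}
For a locally compact group $G$ and a $G$-\Cs-algebra $(A,\alpha)$, the following are equivalent.
\begin{enumerate}[\upshape(1)]
\item $(A,\alpha)$ has the QAP.
\item $(A,\alpha)$ has the Exel--Ng approximation property.
\item $(A,\alpha)$ is amenable.
\item There is a $G$-equivariant conditional expectation
\[L^\infty(G)\btimes\cZ(A\sd)\to\cZ(A\sd),\]
for the possibly discontinuous action induced by $\alpha$.
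\item The $G$-\Ws-algebra $\cZ(A''_\alpha)$ is amenable.
\end{enumerate}
\end{Thm}
\begin{proof}
Put $M:=A''_\alpha$ and $Z:=\cZ(M)$.

(2) $\Rightarrow$ (1): This is Lemma \ref{Lem:AP}.

(1) $\Rightarrow$ (4): Let $(\xi_i)$ witness the QAP. Applying Lemma \ref{Lem:cluster} to $A\sd$, we get an equivariant unital completely positive cluster point $\Theta$ of $(\Theta_{\xi_i})$. An element $x\in L^\infty(G)\btimes\cZ(A\sd)$ commutes with $1\otimes a$ for $a\in A$. Hence
\[\|\Theta_{\xi_i}(x)a-a\Theta_{\xi_i}(x)\|\le\|x\|\bigl(\|[\xi_i,a]\|+\|[\xi_i,a^\ast]\|\bigr)\to0,\]
and $\Theta(x)$ is central. For $z\in\cZ(A\sd)$ we have $\Theta_{\xi_i}(z)=z\ip{\xi_i,\xi_i}\to z$. So $\Theta$ restricts to the required expectation.

(4) $\Rightarrow$ (5): Restrict the expectation to the invariant direct summand $L^\infty(G)\btimes Z$.

(3) $\Rightarrow$ (5): A conditional expectation onto $M$ is an $M$-bimodule map, so it sends $L^\infty(G)\btimes Z$ into $Z$.

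(5) $\Rightarrow$ (3): Take $(\eta_i)$ from Proposition \ref{Prop:Reiter}. By \eqref{eq:CS}, Lemma \ref{Lem:cluster} applies to this net. Every $\Theta_{\eta_i}$ is the identity on $M$, because $\eta_i$ has central values. Any cluster point is therefore an equivariant conditional expectation.

(5) $\Rightarrow$ (2): If $G$ is compact, normalize the Haar measure and take the constant functions with values in an approximate unit. They witness (2) by \eqref{eq:unit}. From now on $G$ is non-compact.

Take $(\eta_i)_{i\in I}$ from Proposition \ref{Prop:Reiter}. Each $\eta_i$ is a norm limit of vectors $\sum_{j=1}^nu_j\otimes m_j$, where $u_j\in C_c(G)$ are orthonormal, $m_j\in M$, and $\sum_jm_j^\ast m_j\le1$. Kaplansky's theorem for $\IM_n(A)\subset\IM_n(M)$ approximates the column $(m_j)$ ultrastrongly by contractive columns over $A$. So, after reindexing by $I\times M_\ast^+$, we have $\xi_i\in C_c(G,A)$ with $\|\xi_i\|\le1$ and $\|\xi_i-\eta_i\|_\vp\to0$ for all $\vp\in M_\ast^+$. For $k\in P_c(G)$ and $\vp\in M_\ast^+$, the functional $\vp_k$ is normal, and \eqref{eq:avg} in $L^2(G,M_c)$ gives
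\begin{equation}\label{eq:close}
\|k\ast\xi_i-\eta_i\|_\vp\le\|\xi_i-\eta_i\|_{\vp_k}+\int_Gk(s)\|s\ast\eta_i-\eta_i\|_\vp\,ds\to0.
\end{equation}

Fix $f\in P_c(G)$. For $g\in G$ and a contraction $a\in A$, put
\[\zeta_i:=f\ast\xi_i\in C_c(G,A),\qquad c_i(g,a):=\ip{\zeta_i,a(g\ast\zeta_i)}\in A.\]
We have $\|\zeta_i\|\le1$ and $\ip{\eta_i,a\eta_i}=a$. Thus \eqref{eq:CS} and \eqref{eq:close}, with $k=f$ and $k=g\ast f$, show that $c_i(g,a)\to a$ ultraweakly in $M$. The convolution also provides two estimates that do not depend on $i$:
\begin{align}
\|c_i(g,a)-c_i(g',a)\|&\le\|g\ast f-g'\ast f\|_1,\label{eq:equi1}\\
\|\alpha_s(c_i(g,a))-c_i(g,a)\|&\le\|s\ast f-f\|_1+\|\alpha_s(a)-a\|+\|s\ast g\ast f-g\ast f\|_1.\label{eq:equi2}
\end{align}

We claim that $x_i:=c_i(g,a)-a$ tends to $0$ weakly in $A$. Let $\ve>0$. By \eqref{eq:equi2}, any $k\in P_c(G)$ supported close enough to $e$ satisfies $\|k\ast x_i-x_i\|\le\ve$ for all $i$. For $\omega\in A^\ast$, Lemma \ref{Lem:normal} gives $\omega(k\ast x_i)\to0$. Hence $\limsup_i|\omega(x_i)|\le\ve\|\omega\|$, which proves the claim.

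Now let a compact set $K\subset G$ containing $e$, a finite set $F\subset A$ of contractions, and $\ve>0$ be given. Choose a finite set $S\subset K$ such that $\{s\ast f:s\in S\}$ is $\ve$-dense in $\{g\ast f:g\in K\}$. By the claim and Mazur's theorem in $A^{S\times F}$, some convex combination $c=\sum_{j=1}^n\lambda_jc_{i_j}$ satisfies $\|c(s,a)-a\|<\ve$ on $S\times F$. By \eqref{eq:equi1},
\[\|c(g,a)-a\|<2\ve\qquad\text{for }g\in K,\ a\in F.\]
Since $G$ is non-compact, we can choose $t_1,\dots,t_n\in G$ inductively so that the compact sets $K\cdot\supp(\zeta_{i_j})\cdot t_j^{-1}$ are pairwise disjoint. Define
\[\zeta(t):=\sum_{j=1}^n\lambda_j^{1/2}\Delta(t_j)^{1/2}\zeta_{i_j}(tt_j).\]
The normalized right translations preserve the inner product and commute with the actions of $G$ and $A$, and the cross terms vanish by disjointness. Therefore $\ip{\zeta,\zeta}=\sum_j\lambda_j\ip{\zeta_{i_j},\zeta_{i_j}}\le1$, and $\ip{\zeta,a(g\ast\zeta)}=c(g,a)$ for $g\in K$ and $a\in F$. These vectors, indexed by $(K,F,\ve)$, witness (2).
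\end{proof}

\begin{Rem}
The proof of (3) $\Leftrightarrow$ (5) works for every $G$-\Ws-algebra $M$. It thus recovers the theorem of Anantharaman-Delaroche (\cite{AD82}, Corollaire 3.7) that $M$ is amenable exactly when its center is.
\end{Rem}

\begin{Rem}
The two variants of the QAP noted in \cite{OS} also follow. Pointwise convergence in $g$ suffices, since (1) $\Rightarrow$ (4) uses nothing more. In the other direction, the vectors in the proof of Lemma \ref{Lem:AP} satisfy $\|g\ast\zeta_i-\zeta_i\|\to\|\alpha_g(b)-b\|$ uniformly on compact sets. If one takes $b$ from an almost invariant approximate unit \cite{Kas}, the resulting net is therefore almost invariant in norm.
\end{Rem}

\end{document}
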